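# Measure and category in Polish groups: a solution of Darji's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darji asked whether every uncountable Polish group is the union of a meager set and a Haar null set. We show that the answer is no. There is an uncountable closed subgroup of $S_\infty$ in which every comeager set contains a two-sided translate of every compact set, so that every Haar null set is meager. We also show that the answer is yes for every Polish group that is not isomorphic to a closed subgroup of $S_\infty$. In addition, we prove that every uncountable abelian Polish group is the union of a Haar null set and a Haar meager set, and that compact sets are Haar null in every closed subgroup of $S_\infty$ that is not locally compact.

## 1. Introduction

Following Christensen [4], a subset of a Polish group $G$ is *Haar null* if it lies in a Borel set $A$ for which some Borel probability measure $\mu$ satisfies
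$$\mu(gAh)=0\qquad\text{for all }g,h\in G.$$
Two weaker notions are also used. One allows $A$ to be universally measurable. The other puts no condition on $A$, and gives the *naively Haar null* sets studied by Elekes and Vidnyánszky [13].

On the real line, measure and category are orthogonal: there is a comeager null set. Darji [6] asked whether this basic fact survives in Christensen's theory.

> **Darji's problem.** Is every uncountable Polish group the union of a meager set and a Haar null set?

This is Question 5.6 of Elekes and Vidnyánszky [12], and it is listed as open in the survey [11]. A companion question asks whether every countable subset of an uncountable Polish group lies in a $G_\delta$ Haar null set ([12, Question 5.5], [2, Problem 2]).

### Previous results

The decomposition was known to exist in the following cases; see [11, §5.4].

- Locally compact groups and groups with a two-sided invariant metric.
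- Groups covered by Cohen and Kallman's method of openly Haar null sets [5].
- Many automorphism groups of countable structures [8].
- Several homeomorphism groups, including the orientation-preserving homeomorphism groups of the interval, the circle and the disc [9].

The homeomorphism group of the Hilbert cube was left open [9, Question 6.7].

On the negative side, every non-locally compact abelian Polish group contains a Borel Haar null set with no $G_\delta$ Haar null superset [12]. Banakh [2] found an $F_\sigma$ example in a metabelian group. These examples are uncountable.

### New results

**Theorem A.** *There is an uncountable Polish group $\Gamma$, isomorphic to a closed subgroup of $S_\infty$, such that for every comeager $Y\subseteq\Gamma$ and every compact $K\subseteq\Gamma$ the set*
$$\{(g,h)\in\Gamma^2: gKh\subseteq Y\}$$
*is comeager. Consequently:*

1. *No comeager subset of $\Gamma$ is even naively Haar null.*
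2. *Every Haar null subset of $\Gamma$ is meager.*
3. *No countable dense subset of $\Gamma$ lies in a $G_\delta$ Haar null set.*

Thus both questions have negative answers, under each of the three definitions of Haar nullness. The next theorem shows that counterexamples occur only among closed subgroups of $S_\infty$.

**Theorem B.** *Let $G$ be an uncountable Polish group. Suppose that $G$ is not isomorphic, as a topological group, to a closed subgroup of $S_\infty$, or that $G$ has a compatible complete left-invariant metric. Then every countable subset of $G$ lies in a dense $G_\delta$ Haar null set. In particular, $G$ is the union of a meager set and a Haar null set.*

Theorem B applies to every Polish group that is not totally disconnected. Examples are the homeomorphism groups of the Hilbert cube and of all compact manifolds of positive dimension, the unitary group of $\ell^2$, the group of measure-preserving transformations of $[0,1]$, and the isometry group of the Urysohn space.

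We also treat two other questions from [11]. A Borel set $A\subseteq G$ is *Haar meager* [7] if there is a continuous map $f$ from a nonempty compact metric space into $G$ such that every $f^{-1}(gAh)$ is meager. Haar meager sets are meager. The following stronger decomposition was known for special classes of groups, including Banach spaces and $\mathbb Z^\omega$ [10]. The general abelian case is listed as open in [11].

**Theorem C.** *Every uncountable abelian Polish group is the union of a Haar null set and a Haar meager set.*

Finally, [11, Question 6.4.1] asks whether compact sets are Haar null in every non-locally compact Polish group. This was known for groups with a two-sided invariant metric and for particular groups such as $S_\infty$. We prove it for all automorphism groups of countable structures. We do not settle it for arbitrary Polish groups.

**Theorem D.** *If a closed subgroup of $S_\infty$ is not locally compact, then all its compact subsets are Haar null in it.*

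### Conventions

All results are proved in ZFC. A Polish group is isomorphic to a closed subgroup of $S_\infty$ if and only if its open subgroups form a neighbourhood base at $1$ [3, Theorem 1.5.1].

On a Polish group $G$ we fix a compatible left-invariant metric $d$ and a compatible complete metric $\rho$. Put $|x|=d(x,1)$ and $B_r=\{x:|x|\le r\}$. Then $|xy|\le|x|+|y|$ and $|x^{-1}|=|x|$.

We will use the following observation twice:

$$\text{If $Y$ is comeager and $S$ is countable, then } S\subseteq z^{-1}Y\text{ for some }z. \tag{1}$$

Indeed, any $z\in\bigcap_{s\in S}Ys^{-1}$ works.

## 2. The counterexample

### The group

Let $\Gamma$ be the group of increasing homeomorphisms $f$ of $\mathbb R$ onto itself such that:

- $f(t)=t$ for all sufficiently negative $t$;
- outside a locally finite subset of $\mathbb R$ consisting of rationals, $f$ is locally of the form $t\mapsto at+b$ with $a,b\in\mathbb Q$.

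The breakpoints may tend to $+\infty$. For $t\in\mathbb R$ let
$$\Gamma_t=\{f\in\Gamma: f\text{ is the identity on }(-\infty,t]\}.$$
These subgroups form a chain with trivial intersection, and
$$f\Gamma_tf^{-1}=\Gamma_{f(t)}. \tag{2}$$
They are therefore a neighbourhood base at $1$ for a Hausdorff group topology. The basic open set $f\Gamma_t$ consists of the elements that agree with $f$ on $(-\infty,t]$.

This topology is Polish. To see this, let $X_n$ be the countable discrete set of restrictions of elements of $\Gamma$ to $(-\infty,n]$. Restriction embeds $\Gamma$ homeomorphically into $\prod_{n\in\mathbb N}X_n$. The image consists of the coherent sequences whose union is a function unbounded above, and this is a $G_\delta$ set.

The group is not discrete, so it is uncountable. It has a neighbourhood base of open subgroups, so it is isomorphic to a closed subgroup of $S_\infty$.

Let $D$ be the countable normal subgroup of elements that are also the identity near $+\infty$. We will use linear interpolation in the following form. Suppose a strictly increasing rational piecewise affine map is prescribed on a half-line $(-\infty,a]$ and on finitely many further closed intervals or points. Suppose that all endpoints are rational and that the map is the identity near $-\infty$. Then it extends to an element of $D$: fill the gaps linearly, and join the graph to the diagonal at a large integer. In particular, $D$ is dense in $\Gamma$.

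### Moving a compact set into an open set

**Lemma 1.** *Let $K\subseteq\Gamma$ be compact, let $U\supseteq D$ be open, and let $n\in\mathbb N$. There are $g,h\in\Gamma_n$ with $gKh\subseteq U$.*

The idea is to find one map $p$ whose graph follows each member of $K$ along a short interval. Each $p^{-1}k$ is then the identity on an interval. Stretching these intervals by conjugation brings all the $p^{-1}k$ very close to $D$. Conjugation was also used to push compact sets into $G_\delta$ sets in Banakh's example [2].

*Proof.* Assume $K\neq\emptyset$. By compactness, the members of $K$ have only finitely many restrictions to each half-line $(-\infty,t]$. The same holds for $K^{-1}$. Hence there is $a>n$ such that $k(a)>n$ for all $k\in K$.

**Step 1: following the graphs.** Only finitely many breakpoints and affine pieces of members of $K$ occur in $[a,a+1]$. Choose a point of $(a,a+1)$ that is not such a breakpoint, and at which no two distinct affine maps among these pieces agree. Let $I\subseteq(a,a+1)$ be a sufficiently small interval around this point. Then the restrictions of the members of $K$ to $I$ are affine maps $\ell_1,\dots,\ell_m$ with pairwise disjoint images. Number them so that
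$$n<\ell_1(I)<\ell_2(I)<\dots<\ell_m(I).$$

Choose rationals $a_1<b_1<a_2<\dots<a_m<b_m$ in $I$. By interpolation there is $p\in\Gamma_n$ that equals $\ell_i$ on $[a_i,b_i]$ for each $i$.

Suppose $k\in K$ and $k|_I=\ell_i$. Then $p^{-1}k$ is the identity on $[a_i,b_i]$. Define $f_k\in D$ to be $p^{-1}k$ on $(-\infty,a_i]$ and the identity on $[a_i,\infty)$. Then $p^{-1}k\in f_k\Gamma_{b_i}$.

The map $f_k$ depends only on the restriction of $k$ to $(-\infty,a+1]$. So we obtain finite sets $F_i\subseteq D$, whose members are the identity on $[a_i,\infty)$, such that
$$p^{-1}K\subseteq\bigcup_{i=1}^mF_i\Gamma_{b_i}. \tag{3}$$

**Step 2: stretching from left to right.** We define $q_0=1,q_1,\dots,q_m\in\Gamma_n$. Given $q_{i-1}$, the set
$$E_i=q_{i-1}F_iq_{i-1}^{-1}$$
is a finite subset of $D\subseteq U$. Since $U$ is open, $E_i\Gamma_{t_i}\subseteq U$ for some $t_i$. Choose $q_i$ that agrees with $q_{i-1}$ on $(-\infty,a_i]$ and satisfies $q_i(b_i)\ge t_i$.

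Put $q=q_m$. For each $i$ we have $q\in q_{i-1}\Gamma_{a_i}$. The elements of $\Gamma_{a_i}$ commute with those of $F_i$, so $qF_iq^{-1}=E_i$. Also $q(b_i)=q_i(b_i)\ge t_i$. By (2) and (3),
$$qp^{-1}Kq^{-1}\subseteq\bigcup_iE_i\Gamma_{q(b_i)}\subseteq\bigcup_iE_i\Gamma_{t_i}\subseteq U.$$
Take $g=qp^{-1}$ and $h=q^{-1}$. ∎

### Proof of Theorem A

We may shrink $Y$ to a dense $G_\delta$ set. The assertion is unchanged by left translation of $Y$, so by (1) we may assume $D\subseteq Y$. Write $Y=\bigcap_jU_j$ with each $U_j$ open.

The set $O_j=\{(g,h):gKh\subseteq U_j\}$ is open because $K$ is compact. It is also dense. Indeed, given $(g_0,h_0)$ and $n$, Lemma 1 applied to $g_0Kh_0$ gives a point of $O_j$ in $\Gamma_ng_0\times h_0\Gamma_n$. Thus $\bigcap_jO_j$ is comeager, which is the main assertion.

For part 1, let $Y$ be comeager and let $\mu$ be any Borel probability measure. Choose a compact $K$ with $\mu(K)>0$. Some $g^{-1}Yh^{-1}$ contains $K$, so it is not $\mu$-null.

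For part 2, suppose $A$ is Borel, nonmeager and Haar null. Then $DA$ is comeager, and it is Haar null with the same measure. This contradicts part 1.

Part 3 follows from part 1, since dense $G_\delta$ sets are comeager. ∎

## 3. Random products

Infinite convolutions are a standard tool in this subject, going back to Christensen [4]. We use them in the following form.

**Lemma 2.** *Let $\mathcal M_1,\mathcal M_2,\dots$ be families of compactly supported probability measures on a Polish group $G$. Suppose each family has members supported in arbitrarily small neighbourhoods of $1$. Then there are $\mu_n\in\mathcal M_n$ and a compactly supported probability measure $\mu$ with the following property. For every Borel set $A$ with $\mu(A)>0$, there are $a_n\in G$ and $b_n\to1$ such that*
$$\mu_n(a_nAb_n)\to1.$$

*Proof.* Recursively choose $\mu_n\in\mathcal M_n$ with support $L_n\subseteq B_{2^{-n}}$ so small that
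$$\rho(x,xy)\le2^{-n}\qquad(x\in L_1\cdots L_{n-1},\ y\in L_n).$$
Infinite products then converge uniformly on $\prod_nL_n$. Let $\xi_n$ be independent with laws $\mu_n$, and let $\mu$ be the law of $\xi=\xi_1\xi_2\cdots$. This measure has compact support. The tail $\tau_n=\xi_{n+1}\xi_{n+2}\cdots$ lies in $B_{2^{-n}}$.

Suppose $\mu(A)>0$, and put $p_n(u)=\Pr(u\xi_n\tau_n\in A)$. By Lévy's zero–one law, $p_n(\xi_1\cdots\xi_{n-1})\to\mathbf 1_A(\xi)$ almost surely. Hence there are $u_n\in G$ with $p_n(u_n)\to1$. By Fubini's theorem there are $t_n\in B_{2^{-n}}$ with
$$\mu_n(u_n^{-1}At_n^{-1})\ge p_n(u_n).$$
Take $a_n=u_n^{-1}$ and $b_n=t_n^{-1}$. ∎

## 4. Proof of Theorem B

**Throughout this section, $G$ is an uncountable Polish group with no dense $G_\delta$ Haar null subset.** We show that $G$ has arbitrarily small open subgroups and has no compatible complete left-invariant metric. Together with (1), this proves Theorem B.

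For a sequence $\mathbf h=(h_j)$ in $G$, define
$$N(\mathbf h)=\{x\in G:\text{there are }x_j\to x\text{ with }h_jx_jh_j^{-1}\to1\}.$$
This is a subgroup. It is closed, because it is the set on which the 1-Lipschitz functions
$$x\mapsto\inf_{y\in G}\bigl(d(x,y)+|h_jyh_j^{-1}|\bigr)$$
tend to zero.

Let $\mathcal N_\varepsilon$ be the family of the subgroups $N(\mathbf h)$ with all $h_j\in B_\varepsilon$. The triangle inequality and the identity $b^{-1}N(\mathbf h)b=N((h_jb)_j)$ give
$$N\in\mathcal N_\varepsilon\quad\Longrightarrow\quad N\subseteq B_{2\varepsilon}\ \text{ and }\ b^{-1}Nb\in\mathcal N_{\varepsilon+|b|}. \tag{4}$$

The next three lemmas show, with increasing strength, that these small subgroups capture everything near $1$. The first begins with a local version of Cohen and Kallman's argument for openly Haar null sets [5].

**Lemma 3.** *For every compactly supported probability measure $\mu$ and every $\varepsilon>0$, there are $x\in G$ and $N\in\mathcal N_\varepsilon$ with $\mu(xN)>0$.*

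*Proof.* Put
$$Q(r)=\sup\{\mu(gB_rh):g\in G,\ h\in B_\varepsilon\}.$$
Suppose first that $Q(r)\to0$ as $r\to0$. Choose $r_i>0$ with $Q(r_i)\le2^{-i}$, and a dense sequence $(d_i)_{i\ge1}$. The sets
$$O_{m,n}=\bigcup_{i\ge1}d_i\,d_m\operatorname{int}(B_{r_{i+n}})\,d_m^{-1}$$
are open and dense. If $g\in G$ and $h\in d_mB_\varepsilon$, then
$$\mu(gO_{m,n}h)\le\sum_{i\ge1}Q(r_{i+n})\le2^{-n}.$$
Every $h$ lies in some $d_mB_\varepsilon$. So $\bigcap_{m,n}O_{m,n}$ is a dense $G_\delta$ Haar null set, contrary to our assumption.

Hence there are $c>0$, $g_j\in G$ and $h_j\in B_\varepsilon$ such that the compact sets
$$A_j=\operatorname{supp}\mu\cap g_jB_{1/j}h_j$$
have measure at least $c$. Pass to a subsequence along which $A_j$ converges in the Hausdorff metric to a compact set $A$. Every open neighbourhood of $A$ contains almost all $A_j$, so $\mu(A)\ge c$.

For $x,y\in A$, choose $x_j,y_j\in A_j$ with $x_j\to x$ and $y_j\to y$. Then $h_jx_j^{-1}y_jh_j^{-1}\in B_{2/j}$, so $x^{-1}y\in N(\mathbf h)$. Thus $A\subseteq xN(\mathbf h)$ for any $x\in A$. ∎

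**Lemma 4.** *For every $\varepsilon>0$ there is $\delta>0$ such that every finitely supported probability measure $\sigma$ on $B_\delta$ satisfies $\sigma(N)>3/4$ for some $N\in\mathcal N_\varepsilon$.*

*Proof.* Otherwise there are finitely supported measures $\sigma$, with supports arbitrarily close to $1$, such that $\sigma(N)\le3/4$ for all $N\in\mathcal N_\varepsilon$. Average each of them with the point mass at $1$. The resulting measures give mass at most $7/8$ to every left coset of every member of $\mathcal N_\varepsilon$.

Apply Lemma 2 with every $\mathcal M_n$ equal to this family, obtaining $\mu_n$ and $\mu$. By Lemma 3, $\mu(xN)>0$ for some $x\in G$ and $N\in\mathcal N_{\varepsilon/2}$. Hence $\mu_n(a_nxNb_n)\to1$ for some $a_n\in G$ and $b_n\to1$. But
$$a_nxNb_n=(a_nxb_n)(b_n^{-1}Nb_n).$$
By (4), this is a left coset of a member of $\mathcal N_\varepsilon$ for large $n$, a contradiction. ∎

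We now pass from most of a finite set to all of it, by applying Lemma 4 twice. The proof combines the minimax theorem with the random subproduct trick from computational group theory [1].

**Lemma 5.** *For every $\varepsilon>0$ there is $\delta>0$ such that every finite subset of $B_\delta$ is contained in a member of $\mathcal N_\varepsilon$.*

*Proof.* Let $\delta'$ be given by Lemma 4 for $\varepsilon$. Let $\delta$ be given by Lemma 4 for $\delta'/2$. Fix $S=\{s_1,\dots,s_m\}\subseteq B_\delta$, and consider the finite family
$$\mathcal T=\{S\cap N:N\in\mathcal N_{\delta'/2}\}.$$
Every probability measure on $S$ gives mass greater than $3/4$ to some member of $\mathcal T$. By the minimax theorem for finite games, there is a random $T\in\mathcal T$ such that
$$\Pr(s\in T)\ge3/4\qquad\text{for every }s\in S.$$

Let $e_1,\dots,e_m\in\{0,1\}$ be fair coins, independent of each other and of $T$. Put
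$$\xi=\prod_{i:\,s_i\in T}s_i^{e_i},$$
with the factors in increasing order of $i$. Each $T\in\mathcal T$ lies in a subgroup contained in $B_{\delta'}$, by (4). So the law of $\xi$ is a finitely supported measure on $B_{\delta'}$, however large $m$ is. By the choice of $\delta'$, there is $N\in\mathcal N_\varepsilon$ with
$$\Pr(\xi\notin N)<1/4.$$

We claim that $S\subseteq N$. Otherwise $\Pr(T\not\subseteq N)\ge3/4$. Fix a value of $T$ not contained in $N$, and let $i$ be the largest index with $s_i\in T\setminus N$. Fix all the coins except $e_i$. The two possible values of $\xi$ have the form $uw$ and $us_iw$, where $w\in N$. They cannot both lie in $N$. Therefore
$$\Pr(\xi\notin N)\ge\tfrac34\cdot\tfrac12>\tfrac14,$$
a contradiction. ∎

**Small open subgroups.** Given $\varepsilon$, take $\delta$ from Lemma 5. By (4), every finite subset of $B_\delta$ generates a subgroup contained in $B_{2\varepsilon}$. Hence the open subgroup generated by $B_\delta$ lies in $B_{2\varepsilon}$. So $G$ is isomorphic to a closed subgroup of $S_\infty$.

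**No complete left-invariant metric.** Suppose $d$ can be chosen complete. For $n\ge1$, let $\delta_n\le2^{-n}$ be given by Lemma 5 for $\varepsilon=2^{-n}$, and put $U_n=\operatorname{int}B_{\delta_n}$.

Every point of $U_n$ belongs to a member of $\mathcal N_{2^{-n}}$. By the definition of $N(\mathbf h)$, whenever an open set $O$ meets $U_n$, there is $g\in B_{2^{-n}}$ such that $gOg^{-1}$ meets $U_{n+1}$.

Since $G$ is not discrete, some open set $O$ meets $U_1$ and satisfies $1\notin\overline O$. Recursively choose $g_n\in B_{2^{-n}}$ so that, with $w_n=g_n\cdots g_1$, there is a point
$$y_n\in w_nOw_n^{-1}\cap U_{n+1}.$$
The sequence $w_n^{-1}=g_1^{-1}\cdots g_n^{-1}$ is $d$-Cauchy, so it converges. Since $y_n\to1$, the elements $w_n^{-1}y_nw_n$ of $O$ tend to $1$. This contradiction completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

Write $G$ additively. The metric $d$ is now invariant, and hence complete. Choose $F_n\subseteq B_{2^{-n}}$ with $|F_n|=2^n$, and put $E_n=F_n-F_n$.

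There are Borel sets $A_n$ with
$$(A_n-A_n)\cap E_n=\{0\},\qquad A_n+E_n=G. \tag{5}$$
This is the standard construction of a Borel maximal independent set [15]. Cover $G$ by open sets $O_1,O_2,\dots$ with $(O_i-O_i)\cap E_n=\{0\}$, and put
$$A_n^i=O_i\setminus\bigcup_{j<i}(A_n^j+E_n),\qquad A_n=\bigcup_iA_n^i.$$
Let $A=\bigcap_k\bigcup_{n\ge k}A_n$.

**The set $A$ is Haar null.** Let $\mu$ be the law of $\sum_n\xi_n$, where the $\xi_n$ are independent and uniform on $F_n$. By (5), every translate of $A_n$ meets $F_n$ in at most one point. Hence $\mu(x+A_n)\le2^{-n}$ for every $x$. The Borel–Cantelli lemma gives $\mu(x+A)=0$.

**Its complement is Haar meager.** Let $\Omega=\prod_nE_n$, and let $f:\Omega\to G$ be the continuous summation map. Fix $x\in G$, a cylinder $C\subseteq\Omega$ determined by the first $m$ coordinates, and $n>m$.

By (5), every translate of $E_n$ meets $x+A_n$. So every point of $C$ can be moved into $R=C\cap f^{-1}(x+A_n)$ by changing its $n$th coordinate. Thus the images of $R$ under the finitely many permutations of that coordinate cover $C$, and $R$ is nonmeager.

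It follows that each Borel set $f^{-1}(x+\bigcup_{n\ge k}A_n)$ is nonmeager in every cylinder, and hence comeager. So $f^{-1}(x+A)$ is comeager for every $x$, as required. ∎

## 6. Proof of Theorem D

Let $G$ be a Polish group with a neighbourhood base of open subgroups. Suppose a compact set $C\subseteq G$ is not Haar null. We prove that $G$ is locally compact.

### Step 1: one compact set absorbs all small measures

We claim that some $h_0\in G$ has the following property. For every open $O\ni h_0$, each compactly supported probability measure $\mu$ on a sufficiently small neighbourhood of $1$ satisfies $\mu(gCh)>0.999$ for some $g\in G$ and $h\in O$.

Otherwise $G$ is covered by countably many open sets for which this fails. List them as $O_1,O_2,\dots$, each infinitely often. Let $\mathcal M_n$ consist of the compactly supported probability measures that give mass at most $0.999$ to every $gCh$ with $g\in G$ and $h\in O_n$. Take $\mu_n$ and $\mu$ from Lemma 2. Since $C$ is not Haar null, $\mu(gCh)>0$ for some $g,h$. Thus $\mu_n(a_ngChb_n)\to1$ with $b_n\to1$. But $hb_n\in O_n$ for infinitely many $n$, a contradiction.

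Put $K=h_0^{-1}C^{-1}Ch_0$, a compact symmetric set containing $1$. If $h=h_0v$ and $1\in gCh$, then
$$gCh\subseteq(gCh)^{-1}(gCh)=v^{-1}Kv.$$
Apply the claim with $O=h_0V$ to the average of a measure and the point mass at $1$. Using inner regularity to remove the assumption of compact support, we obtain:

**(P)** *Every open subgroup $V$ has an open subgroup $V'$ such that, for every Borel probability measure $\mu$ on $V'$, there is $v\in V$ with $\mu(v^{-1}Kv)>0.99$.*

Fix such a $V'$ for every $V$, and write $V''=(V')'$.

For open subgroups $W\le U$, put $W^U=\bigcup_{u\in U}uWu^{-1}$. Define
$$Z(U)=\bigcap_{W\le U\text{ open}}\overline{W^U}.$$
This subset of $U$ is invariant under conjugation by $U$. Compact groups have a base of closed conjugation-invariant neighbourhoods of $1$. Hence:

$$\text{Every continuous homomorphism from $U$ to a compact group is trivial on }Z(U). \tag{6}$$

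### Step 2: a locally compact quotient

*Let $M_U$ be the closed subgroup generated by $Z(U)$. Then $U/M_U$ is locally compact.*

Suppose not. Let $L=K^2\cap U'$, and cover $K$ by $r$ left cosets of $U'$. The image of $U'$ in $U/M_U$ is open, so it is not contained in a compact set. We can therefore choose $s_1,\dots,s_{2r}\in U'$ with $s_j\notin s_iL^2M_U$ for $i<j$.

The compact set $\bigcup_{i\ne j}Ls_i^{-1}s_jL$ misses $M_U\supseteq Z(U)$. So it misses $W^U$ for some open subgroup $W\le U$.

Call a set *separated* if $x^{-1}y\notin W^U$ for all its distinct elements $x,y$. This property is preserved by left translations and by conjugation by $U$. Separated subsets of the compact set $L$ have bounded size. Let $T\subseteq L$ be one of maximum size.

The set $\bigcup_is_iT\subseteq U'$ is separated and has $2r|T|$ elements. By (P), applied to the uniform measure on this set, some $u\in U$ conjugates more than $r|T|$ of its elements into $K$. More than $|T|$ of these conjugates lie in a single left coset of $U'$. Multiplying them on the left by the inverse of one of them gives a separated subset of $L$ with more than $|T|$ elements. This is a contradiction.

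### Step 3: comparing different scales

*Let $U\le V$ be open subgroups. Every closed normal subgroup $M$ of $V$ that contains $Z(U)$ also contains $Z(V'')$.*

Let $\pi:V\to V/M$ be the quotient map. The open subgroup $\pi(U)$ is a quotient of $U/M_U$, so $V/M$ is locally compact. Let $\lambda$ be a left Haar measure on $V/M$, and put $K_0=\pi(K\cap V)$.

By (P) for point masses, each element of $\pi(V')$ is conjugate into $K_0$. So the modular function of $V/M$ is bounded on the subgroup $\pi(V')$, and is therefore trivial there. Thus conjugation by $\pi(V')$ preserves $\lambda$.

Let $A\subseteq\pi(V'')$ be compact with $\lambda(A)>0$. Lift the normalized restriction of $\lambda$ to $A$ to a measure on $V''$, using a Borel section [14, Theorem 12.17]. By (P), there is $v\in V'$ with
$$0.99\,\lambda(A)\le\lambda\bigl(\pi(v)^{-1}K_0\pi(v)\bigr)=\lambda(K_0).$$
Hence the open subgroup $\pi(V'')$ has finite Haar measure, so it is compact. By (6), $Z(V'')\subseteq M$.

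### Step 4: a measure that cannot be absorbed

Suppose $G$ is not locally compact. Let $V_1$ be the subgroup $V'$ given by (P) for $V=G$. By Step 2, $Z(V_1'')\neq\{1\}$. Choose an open subgroup $H$ that does not contain $Z(V_1'')$.

The group $G$ acts continuously on the countable discrete set $G/H=\{x_1,x_2,\dots\}$. Put $p_1=H\in G/H$. Each set $K^jx_i$ is finite, so we can fix integers
$$m_n>2\max_{i\le n}|K^{4n^2}x_i|. \tag{7}$$

We construct decreasing open subgroups $V_n$, points $p_n$, and finite sets $F_n\subseteq V_n$, such that some element of $Z(V_n'')$ moves $p_n$. Suppose $V_n$, $p_n$ and $F_1,\dots,F_{n-1}$ are given.

- The orbit $V_np_n$ is infinite, by (6). Choose $S_n\subseteq V_n$ with $|S_n|=|S_np_n|=m_n$.
- Choose an open subgroup $V_{n+1}\le V_n$ such that $xV_{n+1}$ has $\rho$-diameter at most $2^{-n}$ for all $x\in F_1\cdots F_{n-1}$.
- The kernel of the action of $V_n$ on $V_np_n$ does not contain $Z(V_n'')$. By Step 3, it does not contain $Z(V_{n+1}'')$ either. Choose $g_n\in V_n$ such that some element of $Z(V_{n+1}'')$ moves $p_{n+1}=g_np_n$.
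- Put $F_n=\{1,g_n\}\cup S_n$.

Let $\xi_n$ be independent random elements. With probability $1/3$ each, $\xi_n$ is $1$, is $g_n$, or is chosen uniformly from $S_n$. Almost surely $\xi_n=1$ for infinitely many $n$. For each such $n$, all later partial products lie in $\xi_1\cdots\xi_{n-1}V_{n+1}$. So $\xi_1\xi_2\cdots$ converges almost surely, and hence so do all the tails
$$\tau_n=\xi_n\xi_{n+1}\cdots.$$

Since $\tau_1\in V_1$, (P) gives $v\in G$ such that $L=v^{-1}Kv$ satisfies $\Pr(\tau_1\in L)>0.99$. By Fubini's theorem there are $z_n\in G$, with $z_1=1$, such that $\Pr(\tau_n\in z_nL)>0.99$. As $\xi_n=\tau_n\tau_{n+1}^{-1}$, the set
$$A_n=z_nL^2z_{n+1}^{-1}$$
satisfies $\Pr(\xi_n\in A_n)>0.98$. Thus $A_n$ contains $1$, $g_n$, and at least half of $S_n$.

From $1\in A_n$ we get $z_{n+1}\in z_nL^2$. Hence $z_n\in L^{2n-2}$ and $A_n\subseteq L^{4n}$. For $s\in S_n\cap A_n$ it follows that
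$$sp_n=sg_{n-1}\cdots g_1p_1\in L^{4(1+\dots+n)}p_1\subseteq L^{4n^2}p_1.$$
Therefore
$$|K^{4n^2}vp_1|=|L^{4n^2}p_1|\ge m_n/2\qquad\text{for all }n.$$
Since $vp_1=x_i$ for some $i$, this contradicts (7). ∎

## References

1. L. Babai, G. Cooperman, L. Finkelstein, E. Luks, Á. Seress, *Fast Monte Carlo algorithms for permutation groups*, J. Comput. System Sci. 50 (1995), 296–308.
2. T. Banakh, *A Polish group containing a Haar null $F_\sigma$-subgroup that cannot be enlarged to a Haar null $G_\delta$-set*, arXiv:1604.00150.
3. H. Becker, A. S. Kechris, *The Descriptive Set Theory of Polish Group Actions*, Cambridge University Press, 1996.
4. J. P. R. Christensen, *On sets of Haar measure zero in abelian Polish groups*, Israel J. Math. 13 (1972), 255–260.
5. M. P. Cohen, R. R. Kallman, *Openly Haar null sets and conjugacy in Polish groups*, Israel J. Math. 215 (2016), 1–30.
6. U. B. Darji, *Haar negligible comeager sets*, in: Problems presented at the conference Integration, Vector Measures, and Related Topics IV (D. H. Fremlin, ed.), 2011.
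7. U. B. Darji, *On Haar meager sets*, Topology Appl. 160 (2013), 2396–2400.
8. U. B. Darji, M. Elekes, K. Kalina, V. Kiss, Z. Vidnyánszky, *The structure of random automorphisms of countable structures*, Trans. Amer. Math. Soc. 371 (2019).
9. U. B. Darji, M. Elekes, K. Kalina, V. Kiss, Z. Vidnyánszky, *The structure of random homeomorphisms*, arXiv:1705.01884.
10. M. Doležal, M. Rmoutil, B. Vejnar, V. Vlasák, *Haar meager sets revisited*, arXiv:1510.01613.
11. M. Elekes, D. Nagy, *Haar null and Haar meager sets: a survey and new results*, arXiv:1606.06607.
12. M. Elekes, Z. Vidnyánszky, *Haar null sets without $G_\delta$ hulls*, Israel J. Math. 209 (2015), 199–214.
13. M. Elekes, Z. Vidnyánszky, *Naively Haar null sets in Polish groups*, arXiv:1508.02227.
14. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
15. A. S. Kechris, S. Solecki, S. Todorcevic, *Borel chromatic numbers*, Adv. Math. 141 (1999), 1–44.
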